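# Monitored non-relativistic neutrinos and sharp bounds on the apparent violation of the weak equivalence principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flavor mixing has been argued to make the inertial mass of a slow neutrino differ from its gravitational mass. We determine when such a mismatch governs the motion, and how large it can be, for any number of Dirac flavors in a static gravitational field. An undisturbed neutrino shows none. If the flavor is measured repeatedly, we prove with an error bound that the Dirac evolution reduces to a Schrödinger evolution with explicit inertial and gravitational mass matrices. These obey $M_{\rm i}\le M_{\rm g}\le KM_{\rm i}$ with an optimal constant $K$, and they coincide if and only if the measurement commutes with the mass matrix. For two flavors, a neutrino locked to the electron flavor has Eötvös parameter $4\omega/(1-4\omega)$, where $\omega=m_{e\mu}^2/4m_em_\mu$. This replaces the value $\omega/(1-\omega)$ proposed earlier. For generic timing of the measurements, the parameter does not depend on the mixing angles.

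## 1. Introduction

A neutrino of definite flavor has no definite mass, which makes it a natural probe of the weak equivalence principle (WEP). Most tests postulate a flavor-dependent coupling to gravity and look for its imprint on oscillations at high energy [1]. Slow neutrinos, such as those of the cosmic background, raise a more basic question: can ordinary mixing separate inertia from weight when the coupling to gravity is minimal?

Blasone, Jizba, Lambiase and Petruzziello [2] proposed that it can. For two flavors they obtained the inertial mass $m_e(1-\omega)$ and the gravitational mass $m_e$. For mixed scalars they later found the inertial mass $m_e(1-4\omega)$, and attributed the factor of four to spin [3]. In both works the masses are read off from diagonal entries of a coupled system, and no trajectory is computed.

Other studies point in the opposite direction. Mixed neutrinos follow geodesics in the WKB approximation [4]. Zych and Brukner formulated WEP as an equality between mass *operators* [5], and Matsui has recently derived this equality for isolated systems in a weak uniform field [6]. These results leave open whether the mismatch of Refs. [2,3] can ever control how a neutrino falls.

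In this paper we show that it can, provided that the flavor is monitored, and we compute its exact value. The treatment covers any number of flavors, non-uniform potentials, and both projective and weak measurements. No outcome is discarded, and no expansion in the mixing is made. We also show that the Dirac value $m_e(1-\omega)$ must be corrected.

The mechanism is related to quantum Zeno dynamics [7], which has been extended to general quantum operations and to unbounded generators [8]. Those theorems keep the generator fixed as the measurements become frequent. Here the generator diverges in the non-relativistic limit, and every measurement feeds the negative-energy sector, so a separate proof is needed. Camacho has studied continuous measurement of a flavor-oscillation clock in a gravitational field [9], but for an energy measurement on a clock at rest. That a change of mass at fixed momentum changes the velocity is familiar from atomic physics [10].

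Section 2 treats the free Dirac equation and locates the discrepancy with Ref. [2]. Section 3 adds gravity and gives a quantitative version of the known equality of masses for undisturbed particles. The main results are in Section 4, and Section 5 discusses them. The error estimates are proved in the Appendices.

## 2. Non-relativistic neutrinos without external field

We set $\hbar=1$ and keep $c$, so that the non-relativistic limit is $c\to\infty$. Let $M$ be the Hermitian $N\times N$ mass matrix, with eigenvalues $0<m_1\le\dots\le m_N$ and flavor-basis entries $M_{\ell\ell'}=\sum_jU_{\ell j}m_jU^*_{\ell'j}$. Write $\Psi=(u,\chi)$ for the upper and lower components in the Dirac representation, and put $\mathcal P=\boldsymbol\sigma\cdot\mathbf p$. The Dirac equation is

$$
i\partial_tu=Mc^2u+c\mathcal P\chi,\qquad i\partial_t\chi=c\mathcal Pu-Mc^2\chi. \tag{1}
$$

Its positive-energy solutions satisfy, exactly,

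$$
i\partial_tu=\Omega u,\qquad \chi=c(\Omega+Mc^2)^{-1}\mathcal Pu,\qquad \Omega=(M^2c^4+c^2p^2)^{1/2}. \tag{2}
$$

Taylor's formula, applied to each eigenvalue, gives

$$
0\le Mc^2+\tfrac12M^{-1}p^2-\Omega\le \frac{p^4}{8c^2}M^{-3}. \tag{3}
$$

The kinetic matrix is therefore $(2M)^{-1}$ in every basis.

For two flavors,

$$
M=\begin{pmatrix}m_e&m_{e\mu}\\ m_{e\mu}&m_\mu\end{pmatrix},\qquad \omega=\frac{m_{e\mu}^2}{4m_em_\mu},\qquad m_1m_2=m_em_\mu(1-4\omega). \tag{4}
$$

Once its phase factors are undone, the equation of Ref. [2] has the kinetic matrix $(M+M_{\rm d})^{-1}$, where $M_{\rm d}$ is the diagonal part of $M$. The trace of the kinetic matrix is the coefficient of $p^2$ in the sum of the two energies, and

$$
\operatorname{Tr}(M+M_{\rm d})^{-1}=\frac{m_e+m_\mu}{2m_em_\mu(1-\omega)},\qquad
\frac1{2m_1}+\frac1{2m_2}=\frac{m_e+m_\mu}{2m_em_\mu(1-4\omega)}. \tag{5}
$$

For $\omega\ne0$, that equation thus disagrees with the Dirac spectrum at order $p^2$.

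The discrepancy arises when $i\partial_t\chi$ is replaced by $M_{\rm d}c^2\chi$. By Eq. (2), the leading term is $Mc^2\chi$, and the omitted part equals the mixing term that is retained. Restoring it doubles $m_{e\mu}$ in the equation for $\chi$ and turns $\omega$ into $4\omega$. The Dirac result then agrees with the scalar one of Ref. [3], so the factor of four is not an effect of spin.

## 3. Non-relativistic neutrinos in gravitational field

Consider the static metric

$$
ds^2=V^2c^2dt^2-W^2d\mathbf x^2. \tag{6}
$$

After the rescaling $\Psi\to W^{3/2}\Psi$, the minimally coupled Dirac equation, including the spin connection, is $i\partial_t\Psi=H\Psi$ on the flat space $L^2(\mathbb R^3)$, with [11]

$$
H=\beta Mc^2V+\frac c2\left\{\boldsymbol\alpha\cdot\mathbf p,\frac VW\right\}. \tag{7}
$$

We assume that

$$
V=1+\frac{\phi}{c^2}+\frac b{c^4},\qquad \frac VW=1+\frac f{c^2}. \tag{8}
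$$

The real functions $\phi,b,f$ and each of their derivatives are bounded, uniformly for large $c$, and $\phi$ does not depend on $c$. This includes the metric of Ref. [2] for any smooth bounded source. We neither impose spherical symmetry nor neglect $\nabla\phi$.

Define

$$
h=\tfrac12M^{-1}p^2+M\phi, \tag{9}
$$

and let $\|\cdot\|_k$ be the Sobolev norm with $k$ derivatives. In Appendix A we prove that, for $0\le t\le T$,

$$
\left\|e^{-iHt}(u_0,0)-\big(e^{-i(Mc^2+h)t}u_0,0\big)\right\|\le\frac Cc\,\|u_0\|_3. \tag{10}
$$

The same matrix $M$ supplies inertia and weight. Since $M$ commutes with $h$, every smooth, rapidly decreasing wave packet evolving under Eq. (9) obeys

$$
\frac{d^2}{dt^2}\langle\mathbf x\rangle=-\langle M^{-1}M\nabla\phi\rangle=-\langle\nabla\phi\rangle. \tag{11}
$$

The diagonal entries of Eq. (9) do show a mismatch, but the off-diagonal ones cancel it:

$$
(M^{-1})_{\ell\ell}M_{\ell\ell}+\sum_{\ell'\ne\ell}(M^{-1})_{\ell\ell'}M_{\ell'\ell}=1. \tag{12}
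$$

Relativistic corrections cannot produce an effect of mixing either, because $M$ commutes with the full Hamiltonian (7). For an initial state $|\nu_\ell\rangle\otimes\psi$, the position distribution is exactly the average of the single-mass distributions with weights $|U_{\ell j}|^2$. The mismatch can only appear if something interrupts the cancellation (12).

## 4. Non-relativistic neutrinos under flavor monitoring

Let a detector, at rest in the metric (6), measure the flavor at the times $t=\tau,2\tau,\dots$. We describe it by finitely many positive semidefinite flavor matrices $A_a$ with $\sum_aA_a^2=1$. The outcome $a$ sends $\Psi$ to $A_a\Psi$. These operators commute with $\mathbf x$ and $\mathbf p$, so the detector exerts no force and does not localize the particle.

Starting from $\Psi_0=(u_0,0)$, the joint state of the neutrino and the record after $n$ steps is

$$
\Psi_n=\sum_{a_1,\dots,a_n}A_{a_n}e^{-iH\tau}\cdots A_{a_1}e^{-iH\tau}\Psi_0\otimes|a_1\dots a_n\rangle. \tag{13}
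$$

Between measurements, the rest energy rotates the flavor by $e^{-iMc^2\tau}$. To specify the timing, fix a unitary matrix $R_0$ commuting with $M$. For any phase $\vartheta$, put

$$
R=e^{i\vartheta}R_0,\qquad \varepsilon=\|e^{-iMc^2\tau}-R\|. \tag{14}
$$

Let $\mathcal A$ be the algebra of matrices that commute with $R_0$ and with every $A_a$. Let $\mathsf E$ be the orthogonal projection onto $\mathcal A$ for the inner product $\operatorname{Tr}X^\dagger Y$. We define

$$
M_{\rm g}=\mathsf E(M),\qquad M_{\rm i}=\big[\mathsf E(M^{-1})\big]^{-1},\qquad h_*=\tfrac12M_{\rm i}^{-1}p^2+M_{\rm g}\phi, \tag{15}
$$

and

$$
\Xi_n=\sum_{a_1,\dots,a_n}A_{a_n}R\cdots A_{a_1}R\;e^{-ih_*n\tau}u_0\otimes|a_1\dots a_n\rangle. \tag{16}
$$

Our first result, proved in Appendix B, is the following.

*Let $\|u_0\|=1$ and $\|u_0\|_6<\infty$. For $c^{-2}\le\tau\le1$ and $n\tau\le T$,*

$$
\|\Psi_n-(\Xi_n,0)\|\le\delta,\qquad \delta=C\left(\sqrt\tau+\frac1{c\sqrt\tau}+\frac\varepsilon\tau\right), \tag{17}
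$$

*where $C$ is independent of $c$, $\tau$, $n$ and $\vartheta$.*

The operators in front of $e^{-ih_*n\tau}$ in Eq. (16) form an isometry acting on flavor alone. Hence the probability of finding the neutrino in any region differs by at most $2\delta$ from the one given by the Schrödinger equation with Hamiltonian $h_*$. In this operational sense, $M_{\rm i}$ and $M_{\rm g}$ are its inertial and gravitational masses.

The first two terms of $\delta$ are small whenever $\tau$ is much shorter than the time of fall and much longer than the Compton time. The third can be made small at the same time for any $R_0=e^{-iMs_0}$. Indeed, Dirichlet's approximation theorem gives $s_k\to\infty$ such that $\varepsilon_k=\|e^{-iMs_k}-R_0\|\to0$, and one may take $\tau_k=\sqrt{\varepsilon_k}+1/k$ and $c_k^2=s_k/\tau_k$.

The lower restriction on $\tau$ is necessary. If $\tau\to0$ at fixed $c$, the limit is again the Dirac Hamiltonian (7), with $M$ replaced by $\sum_aA_aMA_a$ for a projective measurement (Appendix B). By Section 3, it then shows no mismatch.

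Our second result describes the masses that can arise.

*For every measurement and every timing,*

$$
M_{\rm i}\le M_{\rm g}\le K M_{\rm i},\qquad K=\frac{(m_1+m_N)^2}{4m_1m_N}. \tag{18}
$$

*The constant $K$ is optimal for every mass spectrum. One has $M_{\rm i}=M_{\rm g}$ if and only if $[A_a,M]=0$ for all $a$. Conversely, every pair of $d\times d$ matrices with $0<M_{\rm i}\le M_{\rm g}$ is realized on an invariant sector of a model with $2d$ flavors.*

The inequalities are instances of the Choi and Kantorovich inequalities for positive maps [12]. We give the short proofs, since we need the case of equality. As shown in Appendix B, $\mathsf E$ preserves positivity, the identity and the trace. It also satisfies $\mathsf E(BXB')=B\,\mathsf E(X)B'$ for $B,B'\in\mathcal A$. Consequently,

$$
M_{\rm i}^{-1}-M_{\rm g}^{-1}=\mathsf E(X^\dagger X)\ge0,\qquad X=M^{-1/2}-M^{1/2}M_{\rm g}^{-1}. \tag{19}
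$$

This is the first inequality. Taking the trace shows that equality holds exactly when $X=0$, that is, when $M=M_{\rm g}\in\mathcal A$. Since $M$ commutes with $R_0$, this is the stated criterion.

Next, apply $\mathsf E$ to $(M-m_1)(m_N-M)M^{-1}\ge0$. This gives

$$
m_1m_NM_{\rm i}^{-1}\le m_1+m_N-M_{\rm g}\le\tfrac14(m_1+m_N)^2M_{\rm g}^{-1}, \tag{20}
$$

which is the second inequality. It is saturated on the state $(|\nu_1\rangle+|\nu_N\rangle)/\sqrt2$ when $R_0=1$ and the detector tests for that state.

For the converse, choose any $m>0$ and set

$$
M=\begin{pmatrix}M_{\rm g}&Y\\Y&m\end{pmatrix},\qquad Y=\sqrt m\,(M_{\rm g}-M_{\rm i})^{1/2}. \tag{21}
$$

The Schur complement of the lower block is $M_{\rm i}$. Hence $M>0$, and the upper block of $M^{-1}$ is $M_{\rm i}^{-1}$. If $R_0=1$ and the detector asks which block is occupied, $\mathsf E$ deletes the off-diagonal blocks. The prescribed pair then appears in the upper sector, which completes the proof.

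In particular, $M_{\rm i}$ and $M_{\rm g}$ need not commute. Monitoring thus produces, from minimal coupling, the non-commuting masses that Ref. [5] introduced as a test model.

Let us now specialize to a complete flavor measurement, $A_\ell=|\nu_\ell\rangle\langle\nu_\ell|$. Link two flavors whenever the corresponding entry of $R_0$ is nonzero. Then $\mathcal A$ consists of the diagonal matrices that are constant on each connected class $\mathcal C$ of flavors. On such a class the masses are numbers:

$$
m_{\rm g}=\sum_jw_jm_j,\qquad \frac1{m_{\rm i}}=\sum_j\frac{w_j}{m_j},\qquad w_j=\frac1{|\mathcal C|}\sum_{\ell\in\mathcal C}|U_{\ell j}|^2. \tag{22}
$$

The limiting motion obeys $d^2\langle\mathbf x\rangle/dt^2=-(1+\eta)\langle\nabla\phi\rangle$, with the Eötvös parameter

$$
\eta=\frac{m_{\rm g}}{m_{\rm i}}-1=\sum_{j<k}w_jw_k\frac{(m_j-m_k)^2}{m_jm_k}. \tag{23}
$$

Thus the monitored neutrino never falls more slowly than an undisturbed one. Two cases deserve attention.

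First, let $R_0=1$, so that the measurements occur at recurrences of the oscillation. By Eq. (17), an initial $\nu_\ell$ is found to be $\nu_\ell$ at *every* measurement with probability at least $1-\delta^2$. Its masses are $m_{\rm g}=M_{\ell\ell}$ and $m_{\rm i}=1/(M^{-1})_{\ell\ell}$. For two flavors it suffices that $\tau$ be a multiple of $2\pi/[(m_2-m_1)c^2]$, which gives $\varepsilon=0$. With mixing angle $\theta$, the electron neutrino then has

$$
m_{\rm g}=m_e,\qquad m_{\rm i}=m_e(1-4\omega),\qquad \eta=\frac{4\omega}{1-4\omega}=\frac{(m_2-m_1)^2}{4m_1m_2}\sin^22\theta. \tag{24}
$$

This is the effect anticipated in Ref. [2], now as a statement about motion. It is more than four times larger than $\omega/(1-\omega)$. The latter is always below $1/3$, whereas Eq. (24) is unbounded.

Second, suppose that the nonzero entries of $M$ connect all flavors. By analyticity, those of $e^{-iMc^2\tau}$ do so too, except for a discrete set of values of $c^2\tau$. There is then a single class, $w_j=1/N$, and

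$$
\eta=\frac{\operatorname{Tr}M\,\operatorname{Tr}M^{-1}}{N^2}-1. \tag{25}
$$

This value depends on neither the initial flavor, the mixing angles nor the CP phases. These affect only how frequent the measurements must be. No fine tuning of $\tau$ is needed here if $c\tau\gg1$ (Appendix B). For two flavors, Eq. (25) equals the maximal value $K-1$ for every nonzero mixing.

## 5. Conclusions

We have determined the inertial and gravitational masses of slow mixed neutrinos from the Dirac dynamics. For an undisturbed neutrino they coincide. Under repeated flavor measurement they are given by Eq. (15), they obey the sharp bounds (18), and they differ exactly when the measurement fails to commute with the mass matrix.

The reason is simple. In free fall, each mass component gains momentum in proportion to its mass, so all components keep the same velocity. Flavor measurements erase this correlation between mass and momentum. The force then involves the arithmetic mean of the masses, while the velocity involves their harmonic mean. The violation is only apparent, because the detector is a non-gravitational agent that is not itself falling.

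The effect need not be small. Take the representative normal-ordering values $\Delta m_{21}^2=7.5\times10^{-5}\,\mathrm{eV}^2$, $\Delta m_{31}^2=2.5\times10^{-3}\,\mathrm{eV}^2$ and $|U_{ej}|^2=(0.678,0.300,0.022)$ [13], and let $m_1=0.01\,\mathrm{eV}$. Equation (23) gives $\eta\simeq0.08$ for a locked electron neutrino, and Eq. (25) gives $\eta\simeq0.61$ for generic timing. The upper bound is $K-1\simeq0.82$. On the other hand, $\eta=0$ for undisturbed neutrinos, so the constraint on sterile neutrinos drawn in Ref. [2] from laboratory limits on $\eta$ does not follow.

Our results concern the one-particle Dirac theory with nonzero masses and an ideal non-destructive detector, which is far beyond present neutrino technology. Majorana neutrinos and a field-theoretic model of the detector are not covered.

## Appendix A

Here we prove Eq. (10) and a one-step estimate needed below. The kinetic parts of $h$ and $h_*$ generate isometries of every Sobolev space, and their potential parts are bounded on each such space. The Dyson series therefore shows that $e^{-iht}$ and $e^{-ih_*t}$ are bounded on each Sobolev space, uniformly for $|t|\le T$.

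Put

$$
s=(2M)^{-1},\qquad Ju=(u,c^{-1}s\mathcal Pu),\qquad H_1=c\,\boldsymbol\alpha\cdot\mathbf p+\beta M(c^2+\phi).
$$

Using $\mathcal P^2=p^2$, direct multiplication gives

$$
\big[J(Mc^2+h)-H_1J\big]u=\frac1{2c}\big(0,\;M^{-1}\mathcal Phu+\phi\mathcal Pu\big). \tag{A.1}
$$

Moreover, $H-H_1=\{\boldsymbol\alpha\cdot\mathbf p,f\}/2c+\beta Mb/c^2$, so $\|(H-H_1)Ju\|\le C\|u\|_2/c$. Since $e^{-iHt}$ is unitary, Duhamel's formula yields

$$
\big\|e^{-iHt}Ju-Je^{-i(Mc^2+h)t}u\big\|\le\frac{C|t|}c\|u\|_3. \tag{A.2}
$$

Together with $\|Ju-(u,0)\|\le C\|u\|_1/c$, this proves Eq. (10), for either sign of $t$.

Write $R_\tau=e^{-iMc^2\tau}$. The unitary map $(u,\chi)\mapsto(-\chi,u)$ anticommutes with $H$. Equation (10) at time $-\tau$ therefore implies

$$
e^{-iH\tau}(0,w)=(0,R_\tau^\dagger w)+O(\tau+c^{-1})\|w\|_3.
$$

Decomposing $(u,w/c)=Ju+c^{-1}(0,w-s\mathcal Pu)$ and applying Eq. (A.2) to the first term, we obtain

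$$
e^{-iH\tau}\Big(u,\frac wc\Big)=\Big(R_\tau e^{-ih\tau}u,\;\frac1c\big[sR_\tau\mathcal Pu+R_\tau^\dagger(w-s\mathcal Pu)\big]\Big)+O\Big(\frac\tau c+\frac1{c^2}\Big). \tag{A.3}
$$

The constant is bounded by $C(\|u\|_4+\|w\|_3)$. All these estimates remain valid when a record is attached as a tensor factor.

## Appendix B

Here we prove Eq. (17). We add small correctors to $\Xi_k$ so that the leading errors of successive steps are orthogonal, an idea borrowed from Gordin's martingale method [14].

Define the following maps on flavor matrices:

$$
\Delta(X)=\sum_aA_aXA_a,\qquad \Lambda(X)=R^\dagger\Delta(X)R.
$$

For the trace inner product, $\Delta$ is self-adjoint, and

$$
\langle X,\Delta X\rangle=\sum_a\|A_a^{1/2}XA_a^{1/2}\|^2,\qquad \langle X,(1-\Delta)X\rangle=\tfrac12\sum_a\|[A_a,X]\|^2.
$$

Thus $0\le\Delta\le1$. Moreover, $\|\Delta X\|=\|X\|$ holds exactly when $\Delta X=X$, or equivalently when $X$ commutes with every $A_a$. It follows that $\Lambda$ is a contraction whose fixed points form $\mathcal A$.

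By the mean ergodic theorem, $\mathsf E=\lim_n n^{-1}\sum_{k<n}\Lambda^k$. The properties of $\mathsf E$ used in Section 4 are inherited from $\Lambda$. Also, the range of $1-\Lambda$ is $\mathcal A^\perp$, so there are matrices $Q_1,Q_2$, independent of $\vartheta$, such that

$$
(1-\Lambda)Q_1=M^{-1}-\mathsf E(M^{-1}),\qquad (1-\Lambda)Q_2=M-\mathsf E(M).
$$

Letting $\Delta$ and $\Lambda$ act on matrix coefficients, the operator $Q=\tfrac12Q_1p^2+Q_2\phi$ satisfies

$$
Q-\Lambda(Q)=h-h_*. \tag{B.1}
$$

For the lower components we need a matrix $y$, bounded uniformly in $\vartheta$, such that

$$
sR+R^\dagger(y-s)=\Delta(y)R. \tag{B.2}
$$

Put $\mathcal R(X)=RXR$, which is unitary on matrices, and $\mathcal S=\mathcal R\Delta$. Then Eq. (B.2) reads $(1-\mathcal S)y=(1-\mathcal R)s$.

As a contraction in finite dimension, $\mathcal S$ is the orthogonal sum of a unitary on a subspace $\mathcal U$ and an operator of spectral radius less than one on $\mathcal U^\perp$. On $\mathcal U$ we have $\Delta=1$, and hence $\mathcal R\,\mathcal U=\mathcal U$. Therefore $(1-\Delta)s$ and $\mathcal R(1-\Delta)s$ both lie in $\mathcal U^\perp$. The series

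$$
y=s-\sum_{k\ge0}\mathcal S^k\mathcal R(1-\Delta)s
$$

thus converges and solves Eq. (B.2). Changing $\vartheta$ only multiplies its terms by phases, which gives the uniform bound.

Now let $\mathcal I\xi=\sum_aA_a\xi\otimes|a\rangle$ be the isometry that describes one measurement, so that $\mathcal I^\dagger X\mathcal I=\Delta(X)$. Since $h_*$ commutes with $R$ and with every $A_a$,

$$
\Psi_{k+1}=\mathcal Ie^{-iH\tau}\Psi_k,\qquad \Xi_{k+1}=\mathcal I\,\Xi_k',\qquad \Xi_k'=Re^{-ih_*\tau}\Xi_k.
$$

The norms $\|\Xi_k\|_6=\|e^{-ih_*k\tau}u_0\|_6$ are uniformly bounded for $k\tau\le T$. Introduce the corrected state

$$
\Theta_k=\big((1+i\tau Q)\Xi_k,\;c^{-1}y\mathcal P\Xi_k\big).
$$

Apply Eq. (A.3) to $\Theta_k$, replace $R_\tau$ by $R$ at a cost $O(\varepsilon)$, and use $2\tau/c\le\tau^2+c^{-2}$. Up to errors $O(\tau^2+c^{-2}+\varepsilon)$, the upper component is, by Eq. (B.1),

$$
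R(1-i\tau h+i\tau Q)\Xi_k=\big[R(1-i\tau h_*)+i\tau\Delta(Q)R\big]\Xi_k=\big(1+i\tau\Delta(Q)\big)\Xi_k'+O(\tau^2).
$$

To the same accuracy, Eq. (B.2) shows that the lower component is $c^{-1}\Delta(y)\mathcal P\Xi'_k$. These are precisely the two components of $\mathcal I^\dagger\Theta_{k+1}$. Hence

$$
\|e^{-iH\tau}\Theta_k-\mathcal I^\dagger\Theta_{k+1}\|\le r_1,\qquad r_1=C(\tau^2+c^{-2}+\varepsilon). \tag{B.3}
$$

Since $(\Xi_{k+1},0)$ lies in the range of $\mathcal I$, we also have

$$
\|(1-\mathcal I\mathcal I^\dagger)\Theta_{k+1}\|\le r_2,\qquad r_2=C(\tau+c^{-1}). \tag{B.4}
$$

The two terms on the right of

$$
\Psi_{k+1}-\Theta_{k+1}=\mathcal I\big(e^{-iH\tau}\Psi_k-\mathcal I^\dagger\Theta_{k+1}\big)-(1-\mathcal I\mathcal I^\dagger)\Theta_{k+1}
$$

are orthogonal. The error $d_k=\|\Psi_k-\Theta_k\|$ therefore obeys $d_{k+1}^2\le(d_k+r_1)^2+r_2^2$, and induction gives

$$
d_n\le d_0+nr_1+\sqrt n\,r_2. \tag{B.5}
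$$

Both $d_0$ and $\|\Theta_n-(\Xi_n,0)\|$ are $O(\tau+c^{-1})$. Inserting $n\le T/\tau$ and using $c^{-2}\le\tau\le1$ proves Eq. (17).

Two variants were used in Section 4.

*Generic timing.* Take $R=R_\tau$, so that $\varepsilon=0$, and set $y=0$. Then $r_1=C(\tau^2+c^{-1})$, and Eq. (B.5) gives the error $C\big(\sqrt\tau+1/(c\tau)\big)$. Where $\mathcal A$ contains only multiples of the identity, $1-\Lambda$ is invertible on traceless matrices, so $Q_1$ and $Q_2$ can be chosen continuous in $R$. The constant is therefore uniform on every compact set of such $R$.

*The limit $\tau\to0$ at fixed $c$.* Take $R=1$ and work with four-component spinors throughout. Replace $h$ by $H$, and $h_*$ by the Hamiltonian $H_*$ obtained from Eq. (7) by $M\to\mathsf E(M)$. Equation (B.1) then holds with $Q=\beta c^2VQ_2$. The norms $\|\Xi_k\|_2$ stay bounded because $H_*$ is elliptic. With $\Theta_k=(1+i\tau Q)\Xi_k$, the same steps give $r_1=O(\tau^2)$ and $r_2=O(\tau)$. The evolution thus converges to the one generated by $H_*$. For a projective measurement, $\mathsf E(M)=\sum_aA_aMA_a$.
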